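\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def \RR {\mathbb R}
\def \E {\mathcal E}
\def \F {\mathcal F}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{John-Type Ellipsoids from Extremal Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Klartag proved that for every scalar product on $\RR^n$, a symmetric convex
body $K$ contains exactly one ellipsoid whose contact points with $K$ carry an
isotropic measure, and that this ellipsoid is the unique minimizer of a mean
norm. We give a short direct proof. A decomposition
$Id = \sum v_i \otimes v_i$ that maximizes $\sum \|v_i\|_K^2$ provides the
contact points, the measure and a formula for the ellipsoid, and uniqueness is
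read off from that formula.
\end{abstract}

\section{Introduction}

Throughout, a body is a compact convex set $K = -K \subset \RR^n$ with
non-empty interior, and $\|\cdot\|_K$ is the norm with unit ball $K$.
Ellipsoids are non-degenerate and centered at the origin. An ellipsoid $\E$ is
the unit ball of a scalar product $\langle \cdot,\cdot \rangle_{\E}$, and
$\mu_{\E}$ stands for the corresponding rotation-invariant probability measure
on $\partial \E$. Put
$$ M_{\E}^2(K) = \int_{\partial \E} \|x\|_K^2 \, d\mu_{\E}(x),
\qquad J_K(\E) = \inf_{\F \subset K} M_{\E}(\F), $$
where $\F$ ranges over ellipsoids. We call a finite measure $\nu$
$\E$-isotropic if, for some constant $c > 0$,
$$ \int \langle x,\theta \rangle_{\E}^2 \, d\nu(x)
= c \, \langle \theta,\theta \rangle_{\E} \qquad (\theta \in \RR^n). $$
Our aim is a simpler proof of the main result of Klartag
\cite[Section 2 and Proposition 1.1]{K}.

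\begin{theorem}
\label{main}
For every body $K$ and every ellipsoid $\E$ in $\RR^n$, the infimum $J_K(\E)$
is attained at exactly one ellipsoid $u_K(\E) \subset K$. An ellipsoid
$\F \subset K$ equals $u_K(\E)$ if and only if $\partial \F \cap \partial K$
supports an $\E$-isotropic measure.
\end{theorem}

The map $u_K$ is tied to the L\"owner-John ellipsoid, the ellipsoid of largest
volume in $K$, by the next statement, also from \cite{K}. There the fixed point
is identified by quoting the theorems of John \cite{J} and Ball \cite{B1}. We
shall not need them.

\begin{corollary}
\label{fixed}
The map $u_K$ is continuous, and its only fixed point is the L\"owner-John
ellipsoid of $K$. In particular, if $\E \subset K$ and $M_{\E}(\F) \geq 1$ for
all ellipsoids $\F \subset K$, then $\E$ is the L\"owner-John ellipsoid.
\end{corollary}

The proof of Theorem \ref{main} in \cite{K} starts from a minimizing ellipsoid,
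shows by strict convexity that it is unique, and obtains the measure from
duality for a linear program with infinitely many constraints. Duality can be
replaced by the usual arguments for John's theorem, which use normal cones
\cite{GS} or separation \cite{B2, LS} in the space of matrices. On all these
routes one must show that only the constraints at the contact points matter.
This takes a description of the normal cone, or a perturbation estimate made
separately near the contact set and away from it.

We choose the measure first and write the ellipsoid down from it. There is then
no separation in the space of matrices, no analysis near the contact set, and
no need for strict convexity. The only tools are supporting hyperplanes of $K$
and Carath\'eodory's theorem.

The perturbation in Lemma \ref{key} is borrowed from quantum detection theory.
Barnett and Croke \cite[formula (12)]{BC} used it to derive the conditions of
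Holevo \cite{H} and of Yuen, Kennedy and Lax \cite{YKL} for an optimal
measurement. Our operator $T$ and the comparison of traces that follows have
counterparts in their argument. The quantity we maximize is the square of a
$2$-summing norm, and its equality with a minimal trace is a case of Pietsch's
domination theorem \cite{P}, which we do not use. Bounding the number of
vectors by Carath\'eodory's theorem is standard in that subject, see \cite{TJ}.
Perturbations of frames were applied to other extremal problems in convexity by
Ivanov \cite{I}. What we add is the observation that these ideas give a direct
proof of all of Theorem \ref{main}.

Section \ref{frames} contains the whole proof of the theorem, and Section
\ref{continuity} that of the corollary. In Section \ref{further} we give short
proofs of the two other principal results of \cite{K}.

\section{Extremal frames}
\label{frames}

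Fix $K$ and $\E$, and abbreviate $\|\cdot\| = \|\cdot\|_K$,
$\langle \cdot,\cdot \rangle = \langle \cdot,\cdot \rangle_{\E}$ and
$|x|^2 = \langle x,x \rangle$. Call a self-adjoint operator $S$
\emph{admissible} if $\langle Sx,x \rangle \geq \|x\|^2$ for all $x$. The
ellipsoids in $K$ are precisely the sets
$\F_S = \{ x \, ; \, \langle Sx,x \rangle \leq 1 \}$ with $S$ admissible.
Diagonalizing $S$, we see that for an isotropic measure $\nu$ with constant
$c$,
\begin{equation}
\label{trace}
\int \langle Sx,x \rangle \, d\nu(x) = c \tr S.
\end{equation}
In particular $M_{\E}^2(\F_S) = \frac{1}{n} \tr S$, so the problem is to
minimize the trace of an admissible operator.

Write $(v \otimes v)x = \langle v,x \rangle v$. A \emph{frame} is a finite
sequence of vectors with $\sum v_i \otimes v_i = Id$, and its \emph{weight} is
$\sum \|v_i\|^2$. For a frame, $\sum \langle Sv_i,v_i \rangle = \tr S$.

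\begin{lemma}
Among all frames, of all lengths, there is one of maximal weight.
\end{lemma}

\emph{Proof:} The pairs $(v \otimes v, \|v\|^2)$ lie in a space of dimension
$N = \frac{n(n+1)}{2} + 1$, and a non-negative multiple of such a pair is again
such a pair. Carath\'eodory's theorem says that a non-negative combination of
vectors in an $N$-dimensional space is a non-negative combination of at most
$N$ of them. Hence every weight is attained by a frame of length $N$, zero
vectors being allowed. These frames form a compact set, since
$\sum |v_i|^2 = n$. \hfill $\square$

\medskip Fix a frame $v_1,\dots,v_m$ of maximal weight $W$, omitting zero
vectors. A supporting hyperplane of $K$ at $v_i / \|v_i\|$ gives a vector $y_i$
with $\langle y_i,v_i \rangle = \|v_i\|^2$ and
$\langle y_i,x \rangle \leq \|v_i\| \|x\|$ for all $x$. Consequently,
\begin{equation}
\label{tangent}
\|x\|^2 \geq 2 \langle y_i,x \rangle - \|v_i\|^2 \qquad (x \in \RR^n).
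\end{equation}
Let $T$ be the self-adjoint operator defined by
\begin{equation}
\label{formula}
\langle Tx,x \rangle = \sum_{i=1}^m \langle v_i,x \rangle \langle y_i,x \rangle.
\end{equation}
Its trace is $\sum \langle v_i,y_i \rangle = W$.

\begin{lemma}
\label{key}
The operator $T$ is admissible.
\end{lemma}

\emph{Proof:} Let $|x| \leq 1$. Since
$(Id - x \otimes x)^2 + (2 - |x|^2) \, x \otimes x = Id$, the $m$ vectors
$v_i - \langle v_i,x \rangle x$ together with the vector
$\sqrt{2 - |x|^2} \, x$ form a frame. By maximality and (\ref{tangent}),
\begin{align*}
W & \geq \sum_{i=1}^m \big\| v_i - \langle v_i,x \rangle x \big\|^2
 + (2 - |x|^2) \|x\|^2 \\
& \geq W - 2 \langle Tx,x \rangle + (2 - |x|^2) \|x\|^2 .
\end{align*}
Thus $\langle Tx,x \rangle \geq (1 - \frac{1}{2}|x|^2) \|x\|^2$. Replace $x$ by
$tx$, divide by $t^2$ and let $t \rightarrow 0$. \hfill $\square$

\medskip \emph{Proof of Theorem \ref{main}:} For every admissible $S$,
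$$ \tr S = \sum \langle Sv_i,v_i \rangle \geq \sum \|v_i\|^2 = \tr T, $$
so $T$ is a minimizer. If $S$ is any minimizer, then
$\langle Sv_i,v_i \rangle = \|v_i\|^2$ for each $i$. The quadratic polynomial
$\langle Sx,x \rangle - 2 \langle y_i,x \rangle + \|v_i\|^2$, which is
non-negative by (\ref{tangent}), therefore vanishes at $v_i$. So does its
gradient, that is,
\begin{equation}
\label{normal}
S v_i = y_i.
\end{equation}
Applying $S$ to $x = \sum \langle v_i,x \rangle v_i$ and comparing with
(\ref{formula}), we find $S = T$. Hence $u_K(\E) = \F_T$ is the only minimizing
ellipsoid.

Since $\langle Tv_i,v_i \rangle = \|v_i\|^2$, the points $v_i / \|v_i\|$ lie in
$\partial \F_T \cap \partial K$. Giving them the masses $\|v_i\|^2$ produces an
isotropic measure, because $(v_i)$ is a frame. Conversely, suppose that $S$ is
admissible and that $\partial \F_S \cap \partial K$ supports an isotropic
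measure $\nu$. By (\ref{trace}),
$$ c \tr S = \int \|x\|^2 \, d\nu(x)
\leq \int \langle Tx,x \rangle \, d\nu(x) = c \tr T. $$
So $S$ is a minimizer, and $S = T$. \hfill $\square$

\section{Continuity and the fixed point}
\label{continuity}

We keep the notation of Section \ref{frames}. Both parts of Corollary
\ref{fixed} come from one inequality.

\begin{lemma}
\label{polar}
If $S$ is admissible, then $\tr (T S^{-1} T) \leq \tr T$.
\end{lemma}

\emph{Proof:} Put $x = S^{-1} y_i$ in
$\langle Sx,x \rangle \geq 2 \langle y_i,x \rangle - \|v_i\|^2$ to get
$\langle S^{-1} y_i,y_i \rangle \leq \|v_i\|^2$. Now sum over $i$, using
$y_i = Tv_i$ from (\ref{normal}). \hfill $\square$

\medskip Every ellipsoid has the form $A^{1/2} \E$ with $A$ positive definite.
The map $A^{1/2}$ carries $\mu_{\E}$ to $\mu_{A^{1/2}\E}$, so that
\begin{equation}
\label{change}
n M_{A^{1/2}\E}^2(\F_S) = \tr (AS).
\end{equation}

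\emph{Proof of Corollary \ref{fixed}:} Let $u_K(A^{1/2}\E) = \F_S$. Then
$\tr (AS) \leq \tr (AT)$ by (\ref{change}). In terms of the Hilbert-Schmidt and
operator norms, Lemma \ref{polar} gives
\begin{align*}
\frac{\|S - T\|_{HS}^2}{\|S\|_{op}}
& \leq \tr \big( (S-T) S^{-1} (S-T) \big) \leq \tr (S - T) \\
& \leq \tr \big( (Id - A)(S-T) \big) \leq \delta \, \|S - T\|_{HS},
\end{align*}
where $\delta = \|A - Id\|_{HS}$. As
$\|S\|_{op} \leq \|T\|_{op} + \|S-T\|_{HS}$, for $\delta < 1$ we obtain
$$ \|S - T\|_{HS} \leq \frac{\delta}{1 - \delta} \, \|T\|_{op}. $$
Thus $u_K$ is continuous at $\E$, which was arbitrary.

Suppose that $u_K(\E) = \E$, that is, $T = Id$. For admissible $S$, Lemma
\ref{polar} and the arithmetic-geometric means inequality yield
\begin{equation}
\label{volume}
\left( \frac{Vol(\F_S)}{Vol(\E)} \right)^{2/n} = (\det S^{-1})^{1/n}
\leq \frac{\tr S^{-1}}{n} \leq 1,
\end{equation}
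with equality throughout only if $S = Id$. So $\E$ is the unique ellipsoid of
largest volume in $K$. Conversely, let $\E$ be an ellipsoid of largest volume
in $K$, which exists by compactness. Then $\det T \geq 1$, while
$\tr T \leq n$ because $Id$ is admissible. The same inequality of means forces
$T = Id$. Finally, the hypothesis in the last sentence of the corollary says
that $\E$ attains $J_K(\E)$, and so $u_K(\E) = \E$. \hfill $\square$

\medskip \emph{Remark:} Theorem \ref{main} and Corollary \ref{fixed} together
reprove the characterization of John and Ball for symmetric bodies. The last
inequality in (\ref{volume}) is the mean width bound of
\cite[Corollary 5.2]{K}.

\section{Two further results}
\label{further}

The first is \cite[Theorem 4.2 and Corollary 4.3]{K}, here in the form of an
explicit formula.

\begin{proposition}
For every $x \in \RR^n$,
$$ \|x\|_K^2 = \inf_{\varepsilon > 0} \,
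n J_K^2 \big( (x \otimes x + \varepsilon Id)^{1/2} \E \big). $$
Hence $J_K$ determines $K$, and so does $u_K$.
\end{proposition}

\emph{Proof:} By (\ref{change}), the right-hand side is the infimum of
$\langle Sx,x \rangle + \varepsilon \tr S$ over $\varepsilon > 0$ and
admissible $S$. It therefore equals $\inf_S \langle Sx,x \rangle$, which is at
least $\|x\|^2$. If $\|x\| < 1$, a sufficiently thin ellipsoid around the
segment $[-x,x]$ lies in $K$, so the infimum is at most $1$. By homogeneity it
equals $\|x\|^2$. For the last assertion, recall that
$J_K(\E) = M_{\E}(u_K(\E))$. \hfill $\square$

\medskip The second is \cite[Proposition 5.1]{K}. Let $K_{\F}^{\circ}$ be the
polar of $K$ with respect to $\langle \cdot,\cdot \rangle_{\F}$.

\begin{proposition}
An ellipsoid $\F$ maximizes $M_{\E}$ among the ellipsoids containing $K$ if and
only if $u_{K_{\F}^{\circ}}(\E) = \F$.
\end{proposition}

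\emph{Proof:} Apply the preceding sections to the body $K_{\F}^{\circ}$, so
that admissibility and $T$ now refer to it. Either condition implies
$\F \subset K_{\F}^{\circ}$, and we may write $\F = \F_R$ with $R$ admissible.
By polarity, the ellipsoids containing $K$ are the sets
$(\F_S)_{\F}^{\circ} = \F_{R S^{-1} R}$ with $S$ admissible. Thus $\F$ is a
maximizer exactly when $\tr (R S^{-1} R) \leq \tr R$ for all admissible $S$.
If $R = T$, this is Lemma \ref{polar}. Conversely, the case $S = T$ gives
$$ 0 \leq \tr \big( (R-T) T^{-1} (R-T) \big) \leq \tr T - \tr R, $$
so $R$ is a minimizer and $R = T$. \hfill $\square$

\end{document}
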